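\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Gauge-theory explanation of $Zbb$ vertex anomaly\\
       in isospin-symmetric extended technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $Zbb$ anomaly that remains in the electroweak data
 calls for a positive shift of the right-handed coupling.
Extended technicolor (ETC) models of the usual type do not supply it,
 and their isospin violation gives a $T$ parameter of order one.
We construct a renormalizable, anomaly-free $SU(8)$ ETC theory
 whose gauge interactions conserve isospin.
In this theory the smallness of $m_b/m_t$
 makes both $Zbb$ couplings move in the observed direction.
ETC exchange gives no $T$ parameter, and the quark-loop contribution is finite.
The part that accompanies the right-handed shift
 obeys sharp upper and lower bounds quadratic in that shift.
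With a Goldstone Higgs boson, whose mass and vacuum alignment are inputs,
 $A_{FB}^b$, $R_b$, and the $W$ mass are reproduced within 1-$\sigma$,
 and the new quarks lie above the LHC limits.
\end{abstract}
\maketitle

The forward-backward asymmetry of the bottom quark at LEP,
 $A_{FB}^b = 0.0996 \pm 0.0016$,
 is 2.3-$\sigma$ below the standard-model value $0.1032$.
This is the largest pull in the latest global fit\cite{gfitter}.
The ratio $R_b = 0.21629 \pm 0.00066$, anomalous in 1995,
 now agrees with the prediction $0.21589$.
We write the new contributions to the $Zbb$ couplings as
 $g_Z \delta g_{L,R}^b$, where $g_Z = e/sc$.
They shift the observables by\cite{gori}
\begin{equation}
 \delta R_b \simeq -0.78\,\delta g_L^b + 0.14\,\delta g_R^b ,
 \qquad
 \delta A_{FB}^b \simeq -0.034\,\delta g_L^b - 0.18\,\delta g_R^b ,
\label{linear}
\end{equation}
 so the two measurements give
\begin{equation}
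 \delta g_L^b = 0.003 \pm 0.002 , \qquad \delta g_R^b = 0.019 \pm 0.009 .
\label{data}
\end{equation}
The global fit of ref.\cite{gori} found the similar values
 $0.0030 \pm 0.0015$ and $0.0176 \pm 0.0063$.

In extended technicolor (ETC) theories
 the ``sideways'' boson responsible for the top quark mass
 raises $g_L^b$\cite{chivukula}.
The opposite sign can come from a ``diagonal'' boson\cite{diagonal}
 or from an ETC group that contains $SU(2)_L$\cite{noncommuting}.
The difficulty is that ETC couplings which split $m_t$ from $m_b$
 also generate the $T$ parameter\cite{peskin},
 through the diagonal boson\cite{yoshikawa}
 and through massive bosons in the adjoint of technicolor\cite{appelquist}.
Kitazawa and Yanagida\cite{KY} reached $\delta g_L^b \simeq -0.007$,
 as the data then required,
 by offsetting part of an ETC contribution $T \simeq 0.75$
 with a techni-neutrino Majorana mass.
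Their mass-generating interaction was not a gauge theory,
 and the adjoint bosons were assumed to be absent.

Later explanations of eq.(\ref{data}) use
 a light $Z'$ boson\cite{zprime},
 ``mirror'' quarks with hypercharge $-5/6$\cite{mirror,batell},
 or effective models of partial compositeness,
 in which the sign of $\delta g_R^b$ is governed by
 the $SU(2)_R$ charge of $b_R$\cite{agashe,darold}.
In these models the coupling that shifts $g_R^b$ is a separate input.
A gauge theory of the top quark mass for a composite Goldstone Higgs boson
 was given in ref.\cite{CS},
 but it treats the right-handed techni-fermions asymmetrically
 and leaves $b_R$ outside the ETC multiplets.
We know of no ETC gauge theory that accounts for eq.(\ref{data}).

In this letter we construct one.
The top quark mass and both shifts come from sideways exchange,
 and the mixing that makes the bottom quark light
 also turns $\delta g_R^b$ positive.
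There is no massive adjoint boson,
 and $T$ is calculated without the factorization hypothesis.
The main results are eqs.(\ref{gL}), (\ref{gR}), and (\ref{bound}).

We begin with a general argument that shows which interaction is needed.
Let the techni-fermions form doublets $Q^k = (U^k\ D^k)^T$,
 where $k$ includes color,
 with decay constants satisfying $\sum_k F_k^2 = v^2 = (246\,{\rm GeV})^2$.
At low energy their currents are replaced as\cite{chivukula}
\begin{equation}
 \bar Q^k_{L,R} \gamma_\mu \frac{\tau^i}{2} Q^l_{L,R}
 \longrightarrow \pm \delta^{kl} \frac{F_k^2}{4} A^i_\mu ,
 \qquad
 A^i_\mu \equiv g_2 W^i_\mu - g_1 B_\mu \delta^{i3} ,
\label{replace}
\end{equation}
 with $A^3_\mu = g_Z Z_\mu$.
The isosinglet currents contain no $Z$.
Suppose that the quarks feel the electroweak breaking
 only through the exchange of weak-singlet vector bosons,
 whose number, masses $M_n$, and couplings are arbitrary.
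At tree level and order $v^2$ there are three contributions to $\delta g_R^b$.

First, a sideways boson gives $-J_n^\dagger \cdot J_n/M_n^2$,
 where the part of the current that involves $b_R$ is
 $\sum_k (u_{nk} \bar U^k_R + d_{nk} \bar D^k_R) \gamma^\mu b_R$.
A Fierz transformation and eq.(\ref{replace}) yield
\begin{equation}
 (\delta g_R^b)_S
 = \sum_{n,k} \frac{F_k^2}{4 M_n^2} \left( |u_{nk}|^2 - |d_{nk}|^2 \right).
\label{general-S}
\end{equation}
Second, the same exchange can mix $b_R$ with a heavy quark doublet.
If $u_{nk}=0$, the techni-fermion bilinear multiplying $b_R$ contains $\bar D_R$
 and acts as a Higgs doublet of hypercharge $+1/2$.
The heavy doublet then has hypercharge $1/6$.
Its charge $-1/3$ member has $I_3=-1/2$, so the mixing lowers $g_R^b$.
Third, a diagonal boson gives $-J_n^2/2M_n^2$ with
 $J_n^\mu \to x_n \bar b_R \gamma^\mu b_R + \frac12 z_n v^2 g_Z Z^\mu$.
These bosons contribute
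 $-\frac12 v^2 \sum_n x_n z_n/M_n^2$ to $\delta g_R^b$
 and $\alpha T_D = v^2 \sum_n z_n^2/M_n^2$ to $\alpha T$.
The Schwarz inequality therefore gives
\begin{equation}
 \delta g_R^b \le \frac{v}{2\Lambda_b} \sqrt{\alpha T_D}
 \quad \mbox{if all } u_{nk}=0 ,
 \qquad
 \frac{1}{\Lambda_b^2} \equiv \sum_n \frac{x_n^2}{M_n^2} .
\label{no-go}
\end{equation}

To have $\delta g_R^b > 0.011$ with $T_D < 0.2$
 one would need $\Lambda_b < 0.45$ TeV, which is the light $Z'$ option.
Eq.(\ref{no-go}) holds in every one-family model
 of this kind with neutral sideways bosons.
For the model of ref.\cite{KY}, in its notation
 and with $\eta = m_b/m_t$, the same steps give
 $\delta g_R^b \simeq -0.028\,\eta\,[\eta + \frac32 ab(1-\eta)]/\xi_t^2$.
This is about $-10^{-3}$,
 so that model cannot explain the present anomaly.
The alternative to a light $Z'$ is a sideways transition between $b_R$
 and the {\it upper} techni-fermion $U_R$.
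Since $b_L$ is connected to $D_L$, such a transition gives no bottom quark mass.
This suggests a common origin for the sign of the anomaly and for $m_b \ll m_t$.

We now realize this idea with the gauge group
 $SU(8)_{ETC} \times SU(3)' \times SU(2)_L \times U(1)'$.
The embedding of technicolor and color in one group follows ref.\cite{CS},
 and the Yukawa couplings to bifundamental scalars
 are patterned on ref.\cite{diluzio}.
The fermions and the scalars $\Phi_{1,2}$ are
\begin{equation}
\begin{array}{lll}
 \Psi_L \sim (8,1,2)_{-1/4}, \quad &
 \Psi_R^u \sim (8,1,1)_{1/4}, \quad &
 \Psi_R^d \sim (8,1,1)_{-3/4}, \\
 \Omega_R \sim (1,3,2)_{-5/6}, &
 B_L \sim (1,3,1)_{-1/3}, \quad &
 X_L \sim (1,3,1)_{-4/3}, \\
 \Phi_1 \sim (8,\bar 3,1)_{-5/12}, \quad &
 \Phi_2 \sim (8,\bar 3,1)_{7/12}. &
\end{array}
\label{fields}
\end{equation}
The leptons and the first two generations have their standard charges
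 under the last three factors.
As in ref.\cite{KY}, we do not treat their masses and mixings.

All gauge anomalies cancel.
The fermions are vector-like under $SU(8)$ and under $SU(3)'$.
The $SU(8)^2 U(1)'$ and $SU(3)'^2 U(1)'$ anomalies are proportional to
 $-\frac12 - \frac14 + \frac34$ and $\frac53 - \frac13 - \frac43$.
Both sums vanish, and hence so does the gravitational anomaly.
The first row of eq.(\ref{fields}), the second row,
 and the third-generation leptons contribute
 $-2 + \frac52 - \frac12 = 0$ to $SU(2)_L^2 U(1)'$
 and $3 - \frac{15}{4} + \frac34 = 0$ to $U(1)'^3$.
They contain $8+3+1$ weak doublets, an even number.

Regard $\Phi_a$ as $8 \times 3$ matrices and take the potential
 $\lambda \sum_{a,b} \| \Phi_a^\dagger \Phi_b - \frac12 \delta_{ab} V_a^2 \|^2$.
It vanishes exactly when the six columns are orthogonal
 and have lengths $V_a/\sqrt2$.
Any such configuration is gauge equivalent to
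\begin{equation}
 \langle \Phi_1 \rangle = \frac{V_1}{\sqrt2}
   \begin{pmatrix} 0 \\ 1_3 \\ 0 \end{pmatrix},
 \qquad
 \langle \Phi_2 \rangle = \frac{V_2}{\sqrt2}
   \begin{pmatrix} 0 \\ 0 \\ 1_3 \end{pmatrix},
\end{equation}
 where the rows are grouped as $8 = 2+3+3$.
The unbroken group is $SU(2)_{TC} \times SU(3)_C \times SU(2)_L \times U(1)_Y$,
 with $Y = Y' + {\rm diag}(\frac14, \frac5{12}, -\frac7{12})$ on the three blocks.
The field $\Psi$ splits into a colorless techni-doublet $Q=(U\ D)^T$
 with charges $\pm\frac12$ and two quark doublets,
\begin{equation}
 \psi_1 = (t\ \ b_1)^T , \qquad \psi_2 = (b_2\ \ \chi)^T ,
\end{equation}
 with charges $(\frac23, -\frac13)$ and $(-\frac13, -\frac43)$.
Thus $b_{1R}$ is the ETC partner of $D_R$, and $b_{2R}$ is that of $U_R$.

Four Yukawa couplings among the fields of eq.(\ref{fields}) are allowed:
 $\bar\Omega_R \Phi_2^\dagger \Psi_L$,
 $\bar X_L \Phi_2^\dagger \Psi_R^d$,
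 $\bar B_L \Phi_1^\dagger \Psi_R^d$, and
 $\bar B_L \Phi_2^\dagger \Psi_R^u$.
We include all of them.
After their phases are absorbed they give
\begin{equation}
 -{\cal L}_M = M_\Omega \bar\psi_{2L} \Omega_R + M_X \bar X_L \chi_R
 + M_B \bar B_L ( \cos\varphi\, b_{1R} + \sin\varphi\, b_{2R} ) + \mbox{h.c.}
\label{masses}
\end{equation}

Apart from hypercharge and the Yukawa couplings of $B_L$ and $X_L$,
 the theory has an exact global $SU(2)_R$
 acting on $(\Psi_R^u, \Psi_R^d)$.
The isospin subgroup of $SU(2)_L \times SU(2)_R$
 is then a custodial symmetry\cite{sikivie},
 and the ETC and technicolor interactions by themselves
 give $T=0$ to all orders.
Of the 60 massive gauge bosons,
 24 are sideways bosons and 36 are technicolor singlets.
The singlets couple to the techni-fermions through $\bar Q \gamma^\mu Q$,
 which contains no $Z$,
 and through a hypercharge admixture of strength $O(g_1^2/g)$,
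 where $g$ is the $SU(8)$ coupling.
The admixture gives $\alpha T = O(g_1^4 v^2/g^4 V_a^2)$,
 at most of order $10^{-6}$ for the parameters used below, and we drop it.

The $SU(2)_{TC}$ condensate breaks $SU(4)$ to $Sp(4)$ with decay constant $f$.
Its orientation is described by an angle $\theta$,
 with $v = f \sin\theta$\cite{goldstone}.
Ordinary technicolor is $\theta = \pi/2$,
 and for small $\theta$ the Higgs boson is a pseudo-Goldstone boson.
A small $\theta$ requires the mass terms $Q_L Q_L$ and $U_R D_R$,
 which respect $SU(2)_L \times SU(2)_R$
 and can come from a scalar $(28,1,1)_{-1/2}$.
We take $\theta$ and $m_H = 125$ GeV as inputs.
We assume that the sector which fixes them conserves isospin
 and contributes negligibly to the quark interactions below.
The derivations of the $Zbb$ couplings and the quark loops
 hold for every $\theta$.

The sideways bosons have masses $g V_a/2$
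 and couple with strength $g/\sqrt2$ to $\bar Q \gamma^\mu \psi_a$.
Their exchange gives
\begin{eqnarray}
 {\cal L}_S &=& - \sum_a \frac{2}{V_a^2}
   ( \bar\psi_a \gamma^\mu Q )( \bar Q \gamma_\mu \psi_a )
\nonumber\\
 &=& \sum_a \frac{4}{V_a^2} \Big[
   \big\{ ( \bar\psi_{aL}^\alpha \psi_{aR}^\beta )
          ( \bar Q_R^\beta Q_L^\alpha ) + \mbox{h.c.} \big\}
   - j_{aL}^i \cdot J_L^i - j_{aR}^i \cdot J_R^i \Big] + \cdots .
\end{eqnarray}
The second line follows by a Fierz transformation.
Here $\alpha$ and $\beta$ are isospin indices,
 $j_a^i$ and $J^i$ are the $\tau^i/2$ currents of $\psi_a$ and $Q$,
 and the omitted terms are products of isosinglet currents.
With eq.(\ref{replace}) and
 $\langle \bar Q_R^\beta Q_L^\alpha \rangle = -\frac12 C \delta^{\alpha\beta}$
 we obtain
\begin{equation}
 {\cal L}_S \longrightarrow - \sum_a \Big[ m_a \bar\psi_a \psi_a
   + 2 \delta_a A^i \cdot ( j_{aL}^i - j_{aR}^i ) \Big],
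 \qquad
 m_a = \frac{2C}{V_a^2}, \quad \delta_a = \frac{v^2}{2V_a^2} .
\label{effective}
\end{equation}
The top quark mixes with nothing, so $m_t = m_1$.
The estimate $C \simeq 4\pi \sqrt{3/N_{TC}}\, f^3 \sin\theta$\cite{manohar,KY}
 gives
\begin{equation}
 \delta_a \simeq \sqrt{\frac23}\, \frac{m_a \sin^2\theta}{16\pi v} ,
\label{nda}
\end{equation}
 which we use only for numerical values.

We can now read off the $Zbb$ couplings.
We take the masses in eq.(\ref{masses}) large compared with $m_a$
 and work to order $v^2$, counting $m_a = O(v)$ and $\delta_a = O(v^2)$.
For $v=0$ the massless bottom quark is
\begin{equation}
 b_L = b_{1L}, \qquad b_R = \cos\varphi\, b_{2R} - \sin\varphi\, b_{1R} .
\end{equation}
The term $m_1 \bar b_{1L} b_{1R}$ then gives
\begin{equation}
 m_b = m_t\, |\sin\varphi| .
\label{mb}
\end{equation}
(Mixing of $b_R$ is also used to suppress $m_b$ in ref.\cite{TPS}.)
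The same term mixes $b_L$ with $B_L$, which has $I_3=0$,
 by the angle $m_t \cos\varphi/M_B$.
The term $m_2 \bar b_{2L} b_{2R}$ mixes $b_R$
 with the $I_3 = +\frac12$ member of $\Omega_R$
 by the angle $m_2 \cos\varphi/M_\Omega$.
Each mixing raises the coupling by half of the squared angle.
Adding the current terms of eq.(\ref{effective}) and using eq.(\ref{mb}),
 we find
\begin{eqnarray}
 \delta g_L^b &=& \delta_1 + \frac{m_t^2 - m_b^2}{2 M_B^2} ,
\label{gL}\\
 \delta g_R^b &=& \left( 1 - \frac{m_b^2}{m_t^2} \right) ( \delta_2 + \sigma )
                 - \frac{m_b^2}{m_t^2}\, \delta_1 ,
 \qquad \sigma \equiv \frac{m_2^2}{2 M_\Omega^2} .
\label{gR}
\end{eqnarray}

The shift $\delta g_L^b$ is always positive.
The shift $\delta g_R^b$ is positive whenever
 $V_2/V_1 < |\cot\varphi| \simeq m_t/m_b$,
 and it never falls below $-(m_b/m_t)^2 \delta g_L^b$.
For $m_b = m_t$ it would be $-\delta_1$, the usual sideways result.
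The measured quark masses force $b_R$ to be almost entirely the partner of $U_R$,
 and so select the signs in eq.(\ref{data}).

The heavy quarks have the same charges as those of ref.\cite{batell}.
That model has seven independent Yukawa couplings,
 and its custodial limit switches off the two which shift the vertex.
Here all seven are fixed by $m_t$, $m_b$, and $m_2$,
 and the interactions of eq.(\ref{effective}) conserve isospin.

Next we calculate the $T$ parameter generated by $M_B$ and $M_X$.
We set $\varphi=0$, which neglects terms of order $m_b^2/m_t^2$
 and decouples the sectors of $\psi_1$ and $\psi_2$.
For quarks with a real mass matrix ${\cal M}$
 and Euclidean momentum $p^2=x$, define
\begin{equation}
 G_L = (x + {\cal M}{\cal M}^T)^{-1}, \quad
 G_R = (x + {\cal M}^T{\cal M})^{-1}, \quad
 H = {\cal M} G_R .
\end{equation}
Let $L^i$ and $R^i$ be their left- and right-handed couplings to $g_2 W^i$.
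We expand the quark determinant to second order in a constant $W^i$
 and average over the direction of $p$.
The squared mass $g_2^2 v^2/4$ of $W^i$ is shifted by
 $-g_2^2 N_C \int d^4p\, (2\pi)^{-4} F^i$, where $N_C=3$ and
\begin{equation}
 F^i = x\, {\rm tr}( L^i G_L L^i G_L ) + x\, {\rm tr}( R^i G_R R^i G_R )
     + 4\, {\rm tr}( L^i H R^i H^T ) .
\end{equation}
The quantity $\alpha T$ is the fractional shift for $i=1$ minus that for $i=3$.

In our theory $L^i = l\,\tau^i/2$ and $R^i = r\,\tau^i/2$,
 where $l$ and $r$ are diagonal matrices in the space of doublets.
By eq.(\ref{effective}),
 $l = 1-2\delta_a$ for $\psi_{aL}$, $r = 2\delta_a$ for $\psi_{aR}$,
 and $r=1$ for $\Omega_R$.
Let $\Delta$ denote a propagator between upper members of the doublets
 minus the one between lower members.
Since $F^3$ contains the upper-upper and lower-lower products
 and $F^1$ contains the mixed products, we have
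\begin{eqnarray}
 \alpha T &=& \frac{N_C}{16\pi^2 v^2}\, I ,
\nonumber\\
 I &=& \int_0^\infty \! dx \Big[
     x^2\, {\rm tr}\,( l \Delta G_L )^2 + x^2\, {\rm tr}\,( r \Delta G_R )^2
   + 4x\, {\rm tr}( l \Delta H\, r \Delta H^T ) \Big] .
\label{master}
\end{eqnarray}
For the standard top-bottom doublet this gives $I = m_t^2$,
 which must be subtracted once.

The integral converges because of the symmetry.
The phases of $B_L$ and $X_L$ can be rotated freely,
 so the isospin violation enters only through $M_B^2$ and $M_X^2$,
 each of which carries isospin one.
The $T$ parameter carries isospin two and needs two such factors.
The integrand therefore falls as $M^4/x^2$,
 where $M$ is the scale of the heavy quarks.
Momenta above the technicolor scale $\Lambda \simeq 4\pi f/\sqrt{N_{TC}}$,
 where eq.(\ref{effective}) fails,
 are suppressed by $M^2/\Lambda^2$, which we take to be small.

In the first sector the top quark has mass $m_t$,
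 while $b_{1R}$ pairs with $m_t b_{1L} + M_B B_L$.
Putting $K = (x+m_t^2)^{-1} - (x+m_t^2+M_B^2)^{-1}$, we have
 $\Delta G_R = K$, $\Delta H = m_t K$, and $\Delta G_L = -m_t^2 K/x$.
Hence
\begin{equation}
 I_1 = \int_0^\infty \! dx\, K^2 \Big[ (1-2\delta_1)^2 m_t^4
       + 8 \delta_1 (1-2\delta_1) m_t^2 x + 4 \delta_1^2 x^2 \Big] .
\end{equation}
Let $\ell = \ln (M_B^2/m_t^2)$.
For $M_B \gg m_t$ the integrals of $K^2$, $xK^2$, and $x^2K^2$ are
 $m_t^{-2} - (2\ell-1)M_B^{-2}$, $\ell-2$, and $M_B^2$.
After the standard-model term is subtracted,
\begin{equation}
 \alpha T_1 = \frac{N_C m_t^2}{16\pi^2 v^2}
  \left[ 4\delta_1 (2\ell-5) - \frac{m_t^2}{M_B^2}(2\ell-1)
       + 4\delta_1^2 \frac{M_B^2}{m_t^2} \right] .
\label{T1}
\end{equation}
As checks,
 the logarithm in the first term is the known effect
 of an anomalous $Z t_R t_R$ coupling\cite{malkawi},
 and the second term is the known effect of a singlet quark\cite{lavoura}.

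In the second sector the mass matrix of the charge $-4/3$ quarks is
\begin{equation}
 {\cal M} = \begin{pmatrix} m_2 & M_\Omega \\ M_X & 0 \end{pmatrix},
\label{matrix}
\end{equation}
 with rows $(\chi_L, X_L)$ and columns $(\chi_R, \Omega_R)$.
Let $P = (x+M_\Omega^2)(x+M_X^2) + m_2^2 x$.
The elements of the propagators between doublet members are
\begin{eqnarray}
 &&G_L = \frac{x+M_X^2}{P}, \qquad
   H = \frac1P \Big( m_2 x ,\ M_\Omega (x+M_X^2) \Big),
\nonumber\\
 &&G_R = \frac1P \begin{pmatrix} x+M_\Omega^2 & -m_2 M_\Omega \\
                      -m_2 M_\Omega & x+m_2^2+M_X^2 \end{pmatrix} .
\end{eqnarray}
Those of the upper members follow by setting $M_X=0$.
The differences have rank one:
\begin{equation}
 \Delta G_L = -m_2^2 N, \qquad
 \Delta H = m_2 N z^T, \qquad
 \Delta G_R = \frac{N}{x}\, z z^T ,
\end{equation}
 where $N = M_X^2/[(x+M_\Omega^2+m_2^2) P]$
 and $z^T = (x+M_\Omega^2,\ -m_2 M_\Omega)$.
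With $\rho \equiv z^T r z = 2\delta_2 (x+M_\Omega^2)^2 + m_2^2 M_\Omega^2$,
 eq.(\ref{master}) becomes
\begin{equation}
 I_2 = \int_0^\infty \! dx\, N^2 \Big[ \rho^2
      + 4 (1-2\delta_2) m_2^2 x \rho + (1-2\delta_2)^2 m_2^4 x^2 \Big] .
\end{equation}
At leading order in $v$ this gives
\begin{equation}
 \alpha T_2 = \frac{N_C}{4\pi^2 v^2} \int_0^\infty \! dx
   \left( \frac{M_X^2}{x+M_X^2} \right)^2
   \Big[ \delta_2^2 + 2 \delta_2 \sigma\, h_1(y) + \sigma^2 h_2(y) \Big] ,
\label{T2}
\end{equation}
 where $y = x/M_\Omega^2$ and
\begin{equation}
 h_1(y) = \frac{1+2y}{(1+y)^2}, \qquad h_2(y) = \frac{1+4y+y^2}{(1+y)^4} .
\end{equation}

Eq.(\ref{T2}) can be bounded in terms of the observable shift.
We have $h_2 \le h_1 \le 1$,
 because $(1+2y)(1+y)^2 = 1+4y+5y^2+2y^3$.
Since $\delta_2$ and $\sigma$ are positive and their sum is $\delta g_R^b$,
 the square bracket lies between $h_2\,(\delta g_R^b)^2$ and $(\delta g_R^b)^2$.
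For the upper bound the remaining integral equals $M_X^2$.
For the lower bound, note that $h_2' = -2y(5+y)/(1+y)^5 \le 0$.
The integrand thus does not increase when both masses are replaced by
 $M_0 = \min(M_\Omega, M_X)$,
 and $\int_0^\infty dy\, h_2/(1+y)^2 = \frac15+\frac15+\frac1{30}$.
Therefore
\begin{equation}
 \frac{13}{30}\, \frac{N_C M_0^2}{4\pi^2 v^2}\, (\delta g_R^b)^2
 \ \le\ \alpha T_2 \ \le\
 \frac{N_C M_X^2}{4\pi^2 v^2}\, (\delta g_R^b)^2 .
\label{bound}
\end{equation}
Neither constant can be improved.
The upper bound is approached for $\sigma/\delta_2 \to 0$,
 and the lower one for $\delta_2/\sigma \to 0$ with $M_X = M_\Omega$.

The bounds depend neither on the techni-fermion condensate nor on $\theta$.
The upper one reads
\begin{equation}
 T_2 \le 0.016 \left( \frac{\delta g_R^b}{0.01} \right)^2
               \left( \frac{M_X}{1\,{\rm TeV}} \right)^2 .
\end{equation}
In the diagonal-boson mechanism $T$ arises at tree level,
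 at the same order as the vertex correction.
Here the cost of the right-handed shift is a loop effect of second order.
The upper bound is also independent of $M_\Omega$,
 in contrast to the minimal mirror model\cite{mirror}.
That model corresponds to $\delta_2=0$ and $M_X \to \infty$ in eq.(\ref{T2}),
 where $\alpha T_2 = N_C M_\Omega^2 (\delta g_R^b)^2/3\pi^2 v^2$
 grows with the mass of the doublet.
The lower bound makes the explanation testable:
 $\delta g_R^b > 0.011$ and $T_2 < 0.2$ require $M_0 < 4.9$ TeV.

The construction also applies to one-family technicolor.
One takes $\Psi$ to be a color triplet in the fundamental of
 $SU(5)_{ETC} \supset SU(3)_{TC}$ with $Y'(\Psi_L) = -1/30$,
 and breaks the group with two colorless fundamentals.
Eqs.(\ref{gL}), (\ref{gR}), and (\ref{bound}) then hold
 with $\delta_a = F_\pi^2/2V_a^2$.
A QCD-like condensate, however, gives
 $\delta_1 \simeq m_t/16\pi F_\pi \simeq 0.03$, far above eq.(\ref{data}).
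In the $SU(8)$ theory the small $\theta$ required by the Higgs boson data
 suppresses this term, as eq.(\ref{nda}) shows.

We finally compare the $SU(8)$ theory with experiment.
The Higgs coupling to the weak bosons is reduced by the factor $\cos\theta$.
Together with the technicolor resonances this gives the usual
 estimates\cite{barbieri,goldstone}
\begin{equation}
 S \simeq \sin^2\theta \left( \frac{1}{12\pi} \ln\frac{\Lambda^2}{m_H^2}
          + 0.2 \right),
 \qquad
 T_H \simeq - \frac{3 \sin^2\theta}{16\pi c^2} \ln\frac{\Lambda^2}{m_H^2} ,
\label{higgs}
\end{equation}
 where $0.2$ is the value scaled from QCD for one doublet
 with $N_{TC}=2$\cite{peskin}.
The quark loops add to $S$ and $U$ terms no larger in order of magnitude than
 $(2/3\pi)\, \delta g_R^b \ln (M^2/m_Z^2) \simeq 0.02$,
 which we treat as an uncertainty.

As an example we take the running mass $m_t = 163$ GeV, $\alpha = 1/128$, and
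\begin{equation}
 \sin^2\theta = 0.05, \quad m_2 = 390\,{\rm GeV}, \quad
 M_B = 3.0\,{\rm TeV}, \quad M_\Omega = M_X = 2.6\,{\rm TeV} .
\end{equation}
Then $f = 1.1$ TeV and $\Lambda \simeq 10$ TeV.
Eq.(\ref{nda}) gives $\delta_1 = 0.00054$ and $\delta_2 = 0.0013$,
 or $V_1 = 7.5$ TeV and $V_2 = 4.9$ TeV,
 so the Yukawa couplings behind eq.(\ref{masses}) are all below one.
From eqs.(\ref{gL}) and (\ref{gR}),
\begin{equation}
 \delta g_L^b = 0.0020 , \qquad \delta g_R^b = 0.0125 .
\end{equation}
For equal masses the integral in eq.(\ref{T2}) is
 $M_X^2 (\delta_2^2 + \frac43 \delta_2 \sigma + \frac{13}{30} \sigma^2)$,
 which gives $T_2 = 0.082$.
(The minimal mirror model gives $0.23$ for the same shift and doublet mass.)
With $T_1 = -0.018$ and $T_H = -0.034$
 the totals are $T \simeq 0.03$ and $S \simeq 0.02$.

These values change the $W$ mass by
 $(0.45\,T - 0.29\,S)$ GeV $\simeq 7$ MeV.
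The change $0.0036\,S - 0.0026\,T$ of the effective weak mixing angle
 is negligible.
We use eq.(\ref{linear}),
 the relation $\delta A_{FB}^b \simeq 0.11\,\delta A_b$\cite{gori},
 and the measured and standard-model values of ref.\cite{gfitter} to obtain
\begin{center}
\begin{tabular}{c|c|c|c}
 & measured & standard model & this theory \\ \hline
 $A_{FB}^b$ & $0.0996 \pm 0.0016$ & $0.1032$ & $0.1009$ \\
 $R_b$ & $0.21629 \pm 0.00066$ & $0.21589$ & $0.2161$ \\
 $A_b$ & $0.923 \pm 0.020$ & $0.935$ & $0.914$ \\
 $m_W$ (GeV) & $80.3625 \pm 0.0077$ & $80.356$ & $80.363$
\end{tabular}
\end{center}
The new quarks of charge $-1/3$ have masses $2.6$ and $3.0$ TeV.
By eq.(\ref{matrix}), those of charge $-4/3$ have masses $2.4$ and $2.8$ TeV,
 and their $Wb$ couplings are below $0.15$ in units of $g_2/\sqrt2$.
For a coupling of $0.15$ the search for single production
 excludes masses up to $2.15$ TeV\cite{cms},
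 and the limit from pair production is about $1.7$ TeV\cite{atlas}.
The Higgs coupling to the weak bosons is $0.975$ of its standard value.

This example is not a global fit, and it has three limitations.
First, the ETC group is broken by elementary scalars,
 and $\theta$ and $m_H$ have to be tuned,
 so the theory does not solve the hierarchy problem.
Second, eq.(\ref{higgs}) is only an estimate.
Third, for $g^2/4\pi \simeq 1$ the sideways masses are comparable to $\Lambda$,
 as in ref.\cite{KY},
 and eq.(\ref{nda}) is then uncertain by a factor of order one.
Doubling both $\delta_a$, or setting them to zero, moves
 $\delta g_L^b$ by $0.0005$, $\delta g_R^b$ by $0.0013$,
 and $T$ by about $0.04$.
The last change can be absorbed in $M_X$,
 which does not enter eqs.(\ref{gL}) and (\ref{gR}).
Within these uncertainties the theory explains the present $Zbb$ anomaly
 with acceptable $S$, $T$, and $U$.
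If the anomaly is confirmed,
 the theory requires a quark of charge $-4/3$ below about 5 TeV.

\end{document}
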